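# Cube width via a minimum vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every inclusion representation of a finite poset $P$ can be replaced by one on at most $|P|$ points without increasing the size of any set. In particular, the cube width of $P$ is at most $|P|$. We prove this with one formula and one exchange argument, using neither induction nor a matching theorem. We also give short proofs of the known characterizations of equality.

## 1. Introduction

All posets and sets are finite, and $P$ is a non-empty poset. Write
$$D[x]=\{u\in P:u\le x\},\qquad D(x)=D[x]\setminus\{x\}.$$
A *representation* of $P$ is a family $\mathcal S=(S_x)_{x\in P}$ of sets such that $x\le y$ if and only if $S_x\subseteq S_y$. Its *ground set* is $\bigcup\mathcal S$. The *canonical* representation is $(D[x])_{x\in P}$.

A representation $\mathcal T$ is a *reduction* of $\mathcal S$ if $|\bigcup\mathcal T|\le|\bigcup\mathcal S|$ and $|T_x|\le |S_x|$ for all $x$. The two are *equivalent* if all these inequalities are equalities. A representation is *irreducible* if it is equivalent to each of its reductions. Every representation has an irreducible reduction.

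We consider four parameters:

- the *cube height* $\operatorname{ch}(P)$, the least value of $\max_x|S_x|$ over all representations;
- the *cube width* $\operatorname{cw}(P)$, the least ground-set size of a representation whose sets have size at most $\operatorname{ch}(P)$;
- the *2-dimension* $\dim_2(P)$, the least ground-set size of any representation;
- $\operatorname{iir}(P)$, the largest ground-set size of an irreducible representation.

### Previous results

Bastide, Groenland, Ivan and Johnston [1] showed that the induced saturation number of $P$ in $2^{[n]}$ is $O(n^{\operatorname{cw}(P)-1})$. They proved $\operatorname{cw}(P)\le |P|^2/4+2$ and conjectured $\operatorname{cw}(P)\le|P|$. I know of two proofs of this conjecture, which were found independently.

Bastide, Hodor, La and Trotter [2] proved the stronger inequality $\operatorname{iir}(P)\le|P|$. They apply induction to an auxiliary poset of differences $S_x\setminus S_y$. A gluing lemma then rebuilds a representation of $P$, with a correction when the auxiliary poset has a least element. They also characterize the posets for which $\operatorname{iir}$, $\operatorname{cw}$ or $\dim_2$ equals $|P|$. The characterization for $\dim_2$ is originally due to Trotter [4].

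Flídr, Ivan and Jaffe [3] gave the simpler of the two proofs. They choose a largest subfamily with more members than points, or the empty subfamily if there is none. They verify Hall's condition for the remaining sets and points, and apply Hall's theorem. The resulting matching provides the labels for a new representation. Although stated for cube width, their argument also gives $\operatorname{iir}(P)\le|P|$.

### What is new

We take a minimum vertex cover $C$ of the incidence graph of $\mathcal S$ and put
$$T_x=C\cap(S_x\cup D[x]).$$
The idea of keeping some old points and giving the remaining elements their own labels appears in [3], as does the two-case check that the order is preserved. The new step is to choose both kinds of points by a single minimization, which bounds $|T_x|$ directly. This removes Hall's theorem, the verification of its hypothesis, and the matching. No other theorem is used in their place.

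The proof bounds the ground set by the vertex cover number, which can be smaller than both $|P|$ and $|\bigcup\mathcal S|$. It also gives the basic equality criterion of [2] simply by taking $C=P$.

Section 2 contains the whole proof of the main theorem. Section 3 is a supplement that recovers the characterizations in [2].

## 2. The proof

Let $\mathcal S$ be a representation of $P$ with ground set $G$. Rename points so that $G\cap P=\varnothing$. Call $C\subseteq P\cup G$ a *vertex cover* if
$$x\in C\quad\text{or}\quad S_x\subseteq C\qquad\text{for every }x\in P.$$
These are the vertex covers of the bipartite graph joining each $x$ to the points of $S_x$. Both $P$ and $G$ are vertex covers.

**Theorem 1.** *Let $C$ be a vertex cover of minimum size, so that $|C|\le\min(|P|,|G|)$. Then the subsets*
$$T_x=C\cap(S_x\cup D[x])\qquad(x\in P)$$
*of $C$ form a representation of $P$, and $|T_x|\le|S_x|$ for every $x$.*

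**Proof.** If $x\le y$, then clearly $T_x\subseteq T_y$. Conversely, suppose $T_x\subseteq T_y$. If $x\in C$, then $x\in T_y\cap P\subseteq D[y]$. Otherwise $S_x\subseteq C$, so $S_x\subseteq T_y\cap G\subseteq S_y$. In both cases $x\le y$.

The set $(C\setminus T_x)\cup S_x$ is again a vertex cover: the only members of $C$ that it omits are elements $u\le x$ of $P$, and these satisfy $S_u\subseteq S_x$. By minimality, $|C|\le |C|-|T_x|+|S_x|$. ∎

**Corollary 2 (the main theorem of [2]).** *For every poset $P$, we have $\operatorname{cw}(P)\le|P|$ and $\operatorname{iir}(P)\le|P|$.*

**Proof.** For the first inequality, apply Theorem 1 to a representation whose sets have size at most $\operatorname{ch}(P)$. For the second, apply it to an irreducible $\mathcal S$. Since $\mathcal T$ is a reduction of $\mathcal S$,
$$|G|=\Bigl|\bigcup\mathcal T\Bigr|\le|C|\le|P|. \tag{1}$$
∎

**Example.** Let $\mathcal S$ consist of $\{1,2,3,4\}$, its six two-element subsets, $S_p=\{1,5,6,7\}$ and $S_q=\{2,8,9,10\}$. These nine sets use ten points. The canonical representation uses nine points, but enlarges the first set to size seven. The minimum vertex cover $\{1,2,3,4,p,q\}$ leaves the first seven sets unchanged and gives $T_p=\{1,p\}$ and $T_q=\{2,q\}$.

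**Remark.** The new sets in [3] are subsets of the old ones. Neither inequality requires this, but our sets can be relabelled to have this property. By König's theorem, the incidence graph has a matching with $|C|$ edges. Each vertex of $C$ is then matched to a vertex outside $C$. Renaming each $u\in C\cap P$ as its partner in $S_u\setminus C$ gives $T_x\subseteq S_x$. Thus a matching serves only to name the points.

## 3. The cases of equality

The statements in this section are known [2, 4]. Corollary 3 has a new proof. The proofs of Theorems 4 and 5 streamline arguments and constructions from [2].

**Corollary 3.** *An irreducible representation on $|P|$ points is equivalent to the canonical one. Consequently:*

1. *$\operatorname{iir}(P)=|P|$ if and only if the canonical representation is irreducible.*
2. *If $\operatorname{cw}(P)=|P|$, then $\operatorname{iir}(P)=|P|$ and $\operatorname{ch}(P)=\max_x|D[x]|$.*

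**Proof.** If $\mathcal S$ is irreducible and $|G|=|P|$, then (1) shows that $P$ is a minimum vertex cover. Taking $C=P$ gives $T_x=D[x]$. So the canonical representation is a reduction of $\mathcal S$, and hence is equivalent to $\mathcal S$ and irreducible. Together with Corollary 2, this proves the first consequence.

For the second, take an irreducible representation whose sets have size at most $\operatorname{ch}(P)$. Its ground-set size lies between $\operatorname{cw}(P)$ and $|P|$, so it is equivalent to the canonical representation. ∎

### Equality for iir

Call $z$ a *witness* for $x$ if $D[x]\setminus D[z]=\{x\}$. Equivalently, $D(x)\subseteq D[z]$ and $x\not\le z$.

**Theorem 4.** *We have $\operatorname{iir}(P)=|P|$ if and only if both of the following hold.*

- **(A)** *Every element has a witness.*
- **(B)** *For all incomparable $x,y$, either $x$ has a witness $z\ge y$, or $y$ has a witness $z\ge x$.*

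Condition (B) is the Parallel Pair Property of [2]. Condition (A) replaces the other two properties used there.

**Proof.** We use Corollary 3(1). If $x$ has no witness, delete the point $x$ from all canonical sets. If instead $x,y$ violate (B), identify the points $x$ and $y$. Either operation shrinks the ground set, enlarges no set, and preserves inclusions.

Suppose that $u\not\le v$ but the new set of $u$ is contained in that of $v$. Every point of $D[u]\setminus D[v]$, including $u$, must then be a deleted or identified point. So we may assume $u=x$, using symmetry in the second case. It follows that $D[x]\setminus D[v]=\{x\}$, so $v$ is a witness for $x$. In the second case we also have $y\le v$, since the new set of $v$ contains the identified point. Both conclusions contradict our assumption. Hence the new family is a representation, and the canonical one is not irreducible.

Conversely, assume (A) and (B), and let $\mathcal S$ be a reduction of the canonical representation. Along a linear extension of $P$, we construct an injection $f$ with $S_x=f(D[x])$ for all $x$. This shows that $\mathcal S$ is equivalent to the canonical representation.

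Suppose $f$ has been defined on all elements preceding $x$. The set
$$f(D(x))=\bigcup_{u<x}S_u$$
has $|D[x]|-1$ points. It lies in $S_x$, and also in $S_z$ for every witness $z$ for $x$. A witness exists by (A), and every witness satisfies $S_x\not\subseteq S_z$. Since $|S_x|\le|D[x]|$, the set $S_x$ has exactly one further point, which we call $f(x)$. Moreover,
$$f(x)\notin S_z\quad\text{for every witness }z\text{ for }x. \tag{2}$$
If $f(x)=f(y)$ for an earlier $y$, then $y\notin D(x)$, so $x$ and $y$ are incomparable. By (B), one of them has a witness $z$ that is greater than or equal to the other. Then $S_z$ contains $f(x)=f(y)$, contradicting (2) for $x$ or for $y$. Thus $f$ remains injective. ∎

### Equality for 2-dimension and cube width

For $k,r\ge1$, let $Q(k,r)$ be the disjoint union of a $k$-element chain and $r$ isolated elements. Put
$$\mathcal L=\{Q(k,1):k\ge1\}\cup\{Q(1,2),\,Q(1,3),\,Q(2,2)\}.$$
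Write $R\oplus Q$ for the poset obtained by placing all of $R$ below all of $Q$.

**Theorem 5.**

- **(a)** *$\dim_2(P)=|P|$ if and only if $P=Q_1\oplus\dots\oplus Q_t$ with every $Q_i\in\mathcal L$.*
- **(b)** *$\operatorname{cw}(P)=|P|$ if and only if $P$ has the same form, except that $Q_t$ may also be any antichain with at least two elements.*

**Proof.** First consider any poset $R\oplus Q$ with $Q=Q(k,r)$. We allow $R$ to be empty, with $\dim_2(R)=0$.

Representations of $R$ and $Q$ on disjoint ground sets can be *stacked*: add the whole ground set of the first to every set of the second. This represents $R\oplus Q$, because $Q$ has no least element and so its sets are non-empty. Conversely, given a representation of $R\oplus Q$, put $U=\bigcup_{x\in R}S_x$. Every $S_y$ with $y\in Q$ contains $U$, so the sets $S_y\setminus U$ represent $Q$. Hence
$$\dim_2(R\oplus Q)=\dim_2(R)+\dim_2(Q). \tag{3}$$

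*Sufficiency.* Every $Q\in\mathcal L$ needs $|Q|$ points:

- In a representation of $Q(k,1)$, the chain contains neither the empty set nor the ground set. So at least $k+1$ points are needed.
- Two points do not support a three-element antichain. So $Q(1,2)$ needs three.
- On three points, the only three-element antichains are the family of singletons and the family of pairs. Each of $Q(1,3)$ and $Q(2,2)$ has two distinct three-element antichains with a common member, so each needs four points.

By (3) and $\dim_2(P)\le\operatorname{cw}(P)\le|P|$, it remains only to treat (b) for $P=R\oplus Q$, where $\dim_2(R)=|R|$ and $Q$ is an antichain with at least two elements. The canonical representation gives $\operatorname{ch}(P)\le|R|+1$. In any representation with sets of size at most $|R|+1$, we have $|U|\ge|R|$. The pairwise incomparable sets $S_y\setminus U$, for $y\in Q$, are therefore distinct singletons. So at least $|P|$ points are used.

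*Necessity.* Suppose $\operatorname{cw}(P)=|P|$, which holds in particular if $\dim_2(P)=|P|$. Put $h=\max_x|D[x]|$. By Corollary 3 and Theorem 4, conditions (A) and (B) hold, and
$$\text{every representation with all sets of size at most }h\text{ uses at least }|P|\text{ points.} \tag{4}$$
By (B), the maximal elements can be listed as $y_0,\dots,y_r$ with $D(y_0)\supseteq\dots\supseteq D(y_r)$. Thus $P=D[y_0]\cup\{y_1,\dots,y_r\}$.

Starting at $y_0$, move to the lower cover of the current element for as long as there is exactly one. Let $K$ be the chain visited, let $c$ be its least element, and put $R=D(c)$. Then $D[y_0]=R\oplus K$. A witness for $c$ is not in $K$. It is not in $R$ either, since it would then be the only lower cover of $c$. So it is some $y_i$ with $i\ge1$. In particular $r\ge1$, and
$$R\subseteq D(y_i)\subseteq D[y_0]\setminus K=R.$$

We claim that $D(y_1)=D(y_r)$. Otherwise, choose $w\in D(y_1)\setminus D(y_r)$ and replace the canonical set of $y_r$ by
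$$N=D(y_r)\cup\{y_0,y_1\}.$$
Then $|N|\le|D[y_1]|\le h$, and no canonical set contains $N$. Both $D[y_0]$ and $D[y_1]$ contain $w\notin N$, so $D[u]\subseteq N$ holds exactly when $u<y_r$. We obtain a representation that omits the point $y_r$, contradicting (4).

Thus $D(y_j)=R$ for all $j\ge1$. Therefore $P=R\oplus Q$ with $Q=Q(k,r)$, where $k=|K|$ and $h=|R|+k$. Stacking and (4) now give two facts: $\dim_2(R)=|R|$, and $Q$ has no representation on fewer than $k+r$ points with sets of size at most $k$.

The second fact excludes the following two cases. In each, represent the chain by $\{1\},\{1,2\},\dots,\{1,\dots,k\}$, and let $a,b$ be new points.

- If $k\ge2$ and $r\ge3$, represent the isolated elements by $\{a,b\}$, $\{a,k\}$, $\{b,k\}$ and $r-3$ new singletons.
- If $k\ge3$ and $r=2$, represent them by $\{a,k-1\}$ and $\{a,k\}$.

Both constructions use $k+r-1$ points. Hence $Q$ is an antichain or belongs to $\mathcal L$.

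If $\dim_2(P)=|P|$, then (3) also gives $\dim_2(Q)=|Q|$. This excludes antichains of size $n\ge5$, since $\binom{n-1}{2}\ge n$. So $Q\in\mathcal L$, and induction applied to $R$, if it is non-empty, proves (a). Applying (a) to $R$ then proves (b). ∎

Conditions (A) and (B) can be checked directly in polynomial time. So can the conditions of Theorem 5, because the summands $Q_i$ must be the connected components of the incomparability graph of $P$. This recovers the polynomial-time recognition theorem of [2].
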